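\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{Global regularity and hydrodynamic limit of the incompressible Euler/Vlasov-Fokker-Planck system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an incompressible fluid coupled to the Vlasov-Fokker-Planck equation on the two-dimensional torus, and we allow the viscosity $\mu$ to be zero. We prove that arbitrarily large, ill-prepared smooth data generate a global smooth solution once the Deborah number $\eps$ is below a threshold. The threshold depends only on an $H^1$ norm of the data. It is independent of $\mu\in[0,1]$ and of the mass loading $\nu\in(0,1]$. To our knowledge, global smooth solutions of the inviscid system were previously known only near equilibrium. The enstrophy stays bounded for all time, the solution relaxes on the sharp time scale $(\mu+\nu)^{-1}$, and the inviscid limit holds uniformly in time. We also justify the hydrodynamic limit with rate $O(\eps)$. For light particles in an ideal fluid the limit is the Euler/Kramers-Smoluchowski system. For a loading of order one it is the Navier-Stokes system, with a viscosity created entirely by the particles.
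\end{abstract}

\section{Introduction}

\subsection{The model}
A cloud of Brownian particles carried by an incompressible fluid is described by the distribution function $f(t,x,v)\ge0$ of the particles and by the velocity $u(t,x)$ and pressure $P(t,x)$ of the fluid. The two phases exchange momentum through a linear drag. In the light particle scaling of Goudon, Jabin and Vasseur \cite{GJV1}, with Deborah number $\eps$, the equations are
\begin{equation}\label{f}
\left\{\begin{aligned}
&\partial_tf+\frac1\eps v\cdot\nabla_xf=\frac1{\eps^2}\div_v\big(\nabla_vf+(v-\eps u)f\big),\\
&\partial_tu+u\cdot\nabla_xu+\nabla_xP-\mu\Delta_xu=\frac1\eps\int_{\R^2}(v-\eps u)f\,\d v,\\
&\div_xu=0,\qquad (f,u)|_{t=0}=(f^{in},u^{in}).
\end{aligned}\right.
\end{equation}
Here $x\in\T^2$, $v\in\R^2$ and $\mu\ge0$. For $\mu=0$ this is the Euler/Vlasov-Fokker-Planck system. We write $\lambda$ for the mean particle density. The \emph{mass loading} $\nu=\lambda\eps^2$ is the ratio of the mass of the particles to that of the fluid. Light particles correspond to fixed $\lambda$ and $\eps\to0$. The formal limit is then the Navier-Stokes or Euler system together with the Kramers-Smoluchowski equation for the density.

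Much is known when $\mu>0$ is fixed. Global smooth solutions were constructed near equilibrium by Goudon, He, Moussa and Zhang \cite{GHMZ}, and for large planar data by Chae, Kang and Lee \cite{CKL}. The light particle limit of planar weak solutions was proved in \cite{GJV1}, and Choi and Jung \cite{CJ} made it quantitative. Fang, Qi and Wen \cite{FQW} treated small strong solutions. The closest work to ours is that of Li and Wen \cite{LW}. They obtained a global pointwise limit on $\R^2$ around an arbitrarily large Navier-Stokes flow, with vacuum, when the macroscopic parts of the data are close to those of the limit. Their argument uses the viscous dissipation and the time decay of the limit flow. For the fine particle scaling see \cite{GJV2,FLQW}.

Much less is known when $\mu=0$. Carrillo, Duan and Moussa \cite{CDM} discovered that the particles dissipate an ideal fluid, and they built global solutions for small smooth perturbations of equilibrium. The later results for compressible ideal fluids \cite{DL}, and those that are uniform in the viscosity \cite{LNW,LS}, also concern small perturbations.

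Large data are difficult even in two dimensions. The curl of the drag contains the term $u\cdot\nabla_x^\perp\int f\,\d v$, so vorticity is not conserved. A comparison with the limit Euler flow does not settle the question either. That flow does not decay, and the error estimates grow at least exponentially in time, whereas the particles need a time of order $\eps^{-2}$ to slow the fluid down.

This paper gives a large data theory that needs no viscosity. It rests on three ingredients.
\begin{itemize}
\item We never compare with the limit flow in order to prove regularity. We work at the level of the enstrophy, where the Euler nonlinearity drops out, and we gain one third of a derivative on $f$ from the hypoellipticity of the kinetic equation. This leads to an inequality
\[
\E'+c\D\le C\,a(t)\,\E\log(e+\E)
\]
for an $H^1$ energy $\E$, valid for data of any size. The coefficient $a(t)$ involves only the particles (Lemma \ref{lem:osgood}).

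\item We bound $\int_0^\infty a\,\d t$ by the initial energy, up to an error that vanishes with $\eps$ (Lemma \ref{lem:integral}). The density is handled through the incompressibility of $u$. The particle velocity is handled through the entropy dissipation, which takes over the role of the viscous dissipation.

\item For fixed $\eps$, the $H^1$ bound propagates all higher regularity. The reason is that the Kolmogorov kernel makes the vorticity equation effectively linear (Lemma \ref{lem:continuation}).
\end{itemize}
Several tools are borrowed. The quadratic energy and its damped mode come from \cite{GHMZ,CDM}. Lemma \ref{lem:mode} combines compensating functions in the manner of Shizuta and Kawashima \cite{SK} with a uniform form of the hypoelliptic gain in \cite{Bou}. Closing a plan logarithmic estimate by the Brezis-Gallouet inequality \cite{BG} is familiar from the Boussinesq system with thermal diffusion \cite{Chae}.

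\paragraph{Notation}
\begin{itemize}
\item $\T^2=\R^2/(2\pi\mathbb Z)^2$ carries the normalized measure, and $\hat g_k$ are Fourier coefficients in $x$. The operators $\nabla,\div,\Delta$ act in $x$, and $\mathcal P$ is the Leray projector.
\item $\M=(2\pi)^{-1}e^{-|v|^2/2}$, $\av{g}=\int g\M\,\d v$ and $|g|_v^2=\av{|g|^2}$.
\item For functions of $(x,v)$, the spaces $H^s$ and $L^p$ are Sobolev and Lebesgue spaces in $x$ with values in $L^2(\M\,\d v)$. We use $\|g\|_{H^s}^2=\sum_k(1+|k|^2)^s|\hat g_k|_v^2$, and we write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$.
\item Unless stated otherwise, $C$, $C_j$ and $c$ are positive universal constants, and $A\lesssim B$ means $A\le CB$. Constants $C_K$ depend only on $K$.
\end{itemize}

\subsection{Global well-posedness of the limit system}
The target system is
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\partial_tU+U\cdot\nabla U+\nabla Q=\bar\mu\Delta U,\qquad \div U=0,\\
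&\partial_tR+U\cdot\nabla R=\Delta R,
\end{aligned}\right.
\qquad\qquad \bar\mu=\frac{\mu+\nu/2}{1+\nu}.
\end{equation}
The unknown $R$ is the relative fluctuation of the particle density.

\begin{proposition}\label{prop:limit}
Let $0\le\bar\mu\le2$, and let $(U^{in},R^{in})\in H^3$ have zero mean, with $\div U^{in}=0$. Then \eqref{limit} has a unique global solution. On each $[0,T]$ its $H^3$ norm is bounded in terms of $T$ and $\|(U^{in},R^{in})\|_{H^3}$, uniformly in $\bar\mu$. Moreover $2\bar\mu\int_0^\infty\|\nabla U\|^2\d t\le\|U^{in}\|^2$, and
\begin{equation}\label{R-bound}
\sup_{t\ge0}\|R\|_{H^1}^2+\int_0^\infty\|R\|_{H^2}^2\,\d t\lesssim(1+\|U^{in}\|_{H^1}^2)\|R^{in}\|_{H^1}^2 .
\end{equation}
\end{proposition}
\begin{proof}
The statements on $U$ are classical \cite{MB}, and the equation for $R$ is linear. We have $\|\nabla U(t)\|\le\|\nabla U^{in}\|$ and $\ddt\|R\|^2+2\|\nabla R\|^2=0$. Ladyzhenskaya's inequality gives $\ddt\|\nabla R\|^2+\|\Delta R\|^2\lesssim\|\nabla U\|^2\|\nabla R\|^2$. These three facts imply \eqref{R-bound}.
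\end{proof}

\subsection{The perturbation system}
Write $f=\lambda(1+h)\M$, with no smallness imposed on $h$, and set
\[
w=\frac1\eps\nabla_vh-u,\qquad \Phi=w-uh .
\]
The adjoint of $\nabla_v$ in $L^2(\M\,\d v)$ is $A^*=v-\nabla_v$. System \eqref{f} becomes
\begin{equation}\label{h}
\partial_th+\frac1\eps v\cdot\nabla h=-\frac1\eps A^*\cdot\Phi,\qquad
\partial_tu+u\cdot\nabla u+\nabla P-\mu\Delta u=\lambda\av{\Phi},\qquad \div u=0.
\end{equation}
We use the micro-macro decomposition
\begin{equation}\label{decom}
h=r+\eps\,v\cdot J+h^\perp,\qquad r=\av{h},\qquad J=\frac1\eps\av{vh}=u+\av{w},
\end{equation}
and the higher Hermite moments
\[
\Pi_{ij}=\av{(v_iv_j-\delta_{ij})h},\qquad
\Theta_{ijl}=\av{(v_iv_jv_l-\delta_{ij}v_l-\delta_{il}v_j-\delta_{jl}v_i)h}.
\]
Since $\nabla_vh^\perp=\eps(w-\av w)$, the Gaussian Poincar\'e inequality gives
\begin{equation}\label{micro}
|h|_v^2=|r|^2+\eps^2|J|^2+|h^\perp|_v^2,\qquad |\Pi|+|\Theta|\lesssim|h^\perp|_v\le\eps|w|_v .
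\end{equation}
The same relations hold for $x$-derivatives and for Fourier coefficients. Testing the first equation of \eqref{h} with $1$, $v$ and $v\otimes v-I$ yields
\begin{align}
&\partial_tr+\div J=0,\label{m1}\\
&\eps^2\partial_tJ+\nabla r+\div\Pi=-\av\Phi,\qquad\quad \av\Phi=J-u(1+r),\label{m2}\\
&\eps\partial_t\Pi+\eps(\nabla J+\nabla J^T)+\div\Theta=-\Sigma,\label{m3}
\end{align}
where
\begin{equation}\label{Sigma}
\Sigma=\av{v\otimes\Phi+\Phi\otimes v}=\frac2\eps\Pi-\eps(J\otimes u+u\otimes J).
\end{equation}
Adding $\lambda$ times \eqref{m2} to the fluid equation gives the balance of total momentum,
\begin{equation}\label{momentum}
\partial_t(u+\nu J)+\div(u\otimes u+\lambda\Pi)+\nabla(P+\lambda r)=\mu\Delta u .
\end{equation}

The means of $r$ and of $u+\nu J$ are conserved. The first is zero by the definition of $\lambda$. The second is made zero by a Galilean transformation $(x,v,u)\mapsto(x-u_*t,v-\eps u_*,u-u_*)$. Our standing assumption is therefore
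\begin{equation}\label{A}
\left\{\begin{aligned}
&0<\eps\le1,\qquad 0\le\mu\le1,\qquad 0<\nu=\lambda\eps^2\le1,\\
&(h^{in},u^{in})\in H^s\ \text{for an integer } s\ge3,\qquad 1+h^{in}\ge0,\qquad \div u^{in}=0,\\
&\int_{\T^2}r^{in}\,\d x=0,\qquad \int_{\T^2}(u^{in}+\nu J^{in})\,\d x=0 .
\end{aligned}\right.
\end{equation}
Then $(1+\nu)\hat J_0=\av{\hat w_0}$ and $\hat u_0=-\nu\hat J_0$. Hence the zero modes satisfy
\begin{equation}\label{zero}
|\hat J_0|\le\|w\|,\qquad |\hat u_0|\le\nu\|w\|,\qquad |\hat h_0|_v\le2\eps\|w\| .
\end{equation}

Put $m_0=1$ and $m_k^2=|k|^2(1+\eps|k|)^{-4/3}$ for $k\ne0$. The energy and dissipation functionals are
\begin{equation}\label{ED}
\begin{aligned}
E_j&=\lambda\|h\|_{H^j}^2+\|u\|_{H^j}^2,\\
\D_j&=\lambda\|w\|_{H^j}^2+\mu\|\nabla u\|_{H^j}^2+\lambda\sum_k(1+|k|^2)^jm_k^2|\hat h_k|_v^2,\qquad \D=\D_1 .
\end{aligned}
\end{equation}

\subsection{Main results}

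\begin{theorem}\label{thm1}
There is a universal constant $C_0$ with the following property. Assume \eqref{A}, let $K\ge1$ be arbitrary, and suppose that
\begin{equation}\label{cond}
E_1(0)\le K,\qquad \min\{\eps,E_0(0)\}\le\exp\big(-e^{C_0K}\big).
\end{equation}
Then \eqref{f} has a unique global solution, with $f\ge0$, $(h,u)\in C([0,\infty);H^s)$ and $\nabla_vh\in L^2_{loc}([0,\infty);H^s)$. It satisfies
\begin{equation}\label{uniform}
E_1(t)\le C_K\,E_1(0)\,e^{-c(\mu+\nu)t}\quad\text{for all }t\ge0,\qquad \int_0^\infty\D\,\d t\le C_K .
\end{equation}
Moreover, if $\eps$, $\lambda$ and the data are fixed and $(h^\mu,u^\mu)$ is the solution with viscosity $\mu$, then
\begin{equation}\label{inviscid}
\lim_{\mu\to0}\ \sup_{t\ge0}\big(\|h^\mu-h^0\|+\|u^\mu-u^0\|\big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
Fix any smooth divergence-free $u^{in}$ and any $f^{in}\ge0$ of positive mass such that $\M^{-\theta}f^{in}\in H^s_xL^2(\d v)$ for some $\theta>1/2$. After the Galilean normalization, $E_1(0)$ is bounded uniformly in $\eps$. So the solution is global for all small $\eps$ and all $\mu\in[0,1]$, including $\mu=0$. The particle density may vanish on open sets, and $f^{in}$ need not be close to a local Maxwellian. The second alternative in \eqref{cond} applies to every $\eps\le1$. It covers data with small energy and large vorticity.
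\end{remark}

The second result identifies the limit. It is expressed through the velocity of the mixture,
\[
\bar u=\frac{\mathcal P(u+\nu J)}{1+\nu}.
\]

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $(U,R)$ solve \eqref{limit} with data $(\bar u,r)|_{t=0}$. Set
\[
\Lambda_T=\min\Big\{\int_0^T\|\nabla U\|_{L^\infty}\d t,\ \frac{C_0K}{\bar\mu^2}\Big\}.
\]
Then, for every $T>0$,
\begin{gather}
\sup_{0\le t\le T}\big(\|\bar u-U\|+\sqrt\lambda\,\|r-R\|\big)\le C_K\,\eps\,e^{\Lambda_T},\label{rate}\\
\int_0^\infty\big(\|u-\bar u\|_{H^1}^2+\lambda\|h-r-\eps v\cdot u\|_{H^1}^2\big)\d t\le C_K\eps^2,\qquad
\sup_{t\ge0}\|u-\bar u\|\le C_K\sqrt\nu .\label{rate2}
\end{gather}
If in addition $K^{-1}\le\lambda\le K$, $E_3(0)\le K$ and $\eps\le\eps_1(K,T)$, then the convergence is pointwise in $x$:
\begin{equation}\label{pointwise}
\|u-U\|_{L^\infty}+\|h-R\|_{L^\infty}\le C_{K,T}\big(\eps^{2/3}+e^{-t/(2\eps^2)}\big)\qquad\text{for }0\le t\le T .
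\end{equation}
\end{theorem}

\begin{remark}
Take $\mu=0$. If $\lambda$ is fixed, then $\bar\mu=O(\eps^2)$ and $\bar u(0)=u^{in}+O(\eps)$. By the usual $L^2$ stability estimate, $(U,R)$ is then within $O(\eps)$ of the Euler/Kramers-Smoluchowski solution on bounded time intervals. If instead $\nu$ is fixed, so that $h^{in}=O(\eps)$, then $U$ is an arbitrarily large \emph{Navier-Stokes} flow with viscosity $\nu/(2+2\nu)$, although the fluid is ideal. In that case \eqref{rate} is uniform in time.
\end{remark}

\begin{remark}\label{rem:sharp}
The time scale in \eqref{uniform} is sharp. We show in Section \ref{sec:limit} that
\[
\|\bar u(t)\|^2\ge\|\bar u(0)\|^2-C_K\big((\mu+\nu)t+\eps\big).
\]
Thus an ideal fluid carrying light particles keeps a velocity of order one for a time of order $\eps^{-2}$.
\end{remark}

\begin{remark}
Two questions are not settled here. One is global regularity for $\mu=0$ when neither $\eps$ nor the energy is small. The other is the inviscid problem on $\R^2$ with vacuum at infinity.
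\end{remark}

Section \ref{sec:apriori} contains the uniform \textit{a priori} estimates. Theorem \ref{thm1} is proved in Section \ref{sec:global} and Theorem \ref{thm2} in Section \ref{sec:limit}.

\section{\textit{A priori} estimates}\label{sec:apriori}

We begin with the basic energy identity. Take the $H^j$ product of the two equations in \eqref{h} with $\lambda h$ and with $u$. The coupling terms add up to $-\lambda(w,\Phi)_{H^j}$, and therefore
\begin{equation}\label{energy}
\frac12\ddt E_j+\lambda\|w\|_{H^j}^2+\mu\|\nabla u\|_{H^j}^2=\lambda(w,uh)_{H^j}-(u\cdot\nabla u,u)_{H^j}.
\end{equation}
The last term vanishes for $j=0$. Because the dimension is two, it vanishes for $j=1$ as well. For $j=s$, the usual product and commutator estimates give
\begin{equation}\label{Hs}
\ddt E_s+\lambda\|w\|_{H^s}^2\le C_s\big(\|\nabla u\|_{L^\infty}+\|u\|_{L^\infty}^2+\lambda\|h\|_{L^\infty}^2\big)E_s .
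\end{equation}
Similarly, let $(h,u)$ and $(\tilde h,\tilde u)$ be solutions with the same $\eps,\lambda$ and with viscosities $\mu$ and $\tilde\mu$. Then $Z=\lambda\|h-\tilde h\|^2+\|u-\tilde u\|^2$ satisfies
\begin{equation}\label{diff}
\ddt Z\le C\big(1+\|\nabla\tilde u\|_{L^\infty}+\|u\|_{L^\infty}^2+\lambda\|\tilde h\|_{L^\infty}^2\big)Z+(\mu-\tilde\mu)^2\|\Delta\tilde u\|^2 .
\end{equation}

\begin{proposition}\label{prop:local}
Under \eqref{A}, system \eqref{h} has a unique maximal solution $(h,u)\in C([0,T^*);H^s)$ with $\nabla_vh\in L^2_{loc}([0,T^*);H^s)$. It satisfies $1+h\ge0$. If $T^*<\infty$, then $E_s$ is unbounded on $[0,T^*)$.
\end{proposition}

The proof is routine. The Fourier-Hermite Galerkin approximations satisfy \eqref{Hs}, hence $E_s'\le C_s(1+E_s)E_s$, and the standard energy method applies \cite{MB}. Uniqueness follows from \eqref{diff}. Testing the kinetic equation with the negative part $(1+h)_-$ gives $\ddt\|(1+h)_-\|^2\le\|u\|_{L^\infty}^2\|(1+h)_-\|^2$, which yields the sign.

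\begin{theorem}\label{thm:priori}
Under the assumptions of Theorem \ref{thm1}, the estimates \eqref{uniform} hold on $[0,T^*)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Estimates for the kinetic equation}
The identity \eqref{energy} dissipates only $w$. The next lemma recovers all of $h$. It gains a full derivative at frequencies below $1/\eps$, and one third of a derivative above.

\begin{lemma}\label{lem:mode}
For each $k\ne0$ there is a quadratic form $G_k$ on $L^2(\M\,\d v)$, with $|G_k(g)|\le C|g|_v^2$, such that
\begin{equation}\label{mode}
\ddt G_k(\hat h_k)+m_k^2|\hat h_k|_v^2\le C\big(|\hat w_k|_v^2+|\hat\Phi_k|_v^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$ and omit the hats. Put $\xi=\eps k$, $b=\eps J$ and $\varrho=\eps(|w|_v+|\Phi|_v)$. In this proof a prime denotes $\eps^2\partial_t$.

\emph{Step 1: the moments.} By \eqref{micro} we have $|\Pi|+|\Theta|+|h^\perp|_v\lesssim\varrho$. Equations \eqref{m1}--\eqref{m3} therefore read
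\[
r'+i\xi\cdot b=0,\qquad b'+i\xi r=O\big((1+|\xi|)\varrho\big),\qquad \Pi'+i(\xi\otimes b+b\otimes\xi)=O\big((1+|\xi|)\varrho\big).
\]
Consequently,
\begin{align*}
\big(\operatorname{Re}(ir\,\xi\cdot\bar b)\big)'&=|\xi\cdot b|^2-|\xi|^2|r|^2+O\big(|\xi|(1+|\xi|)\varrho\,|r|\big),\\
\big(\operatorname{Re}(i\xi\otimes b:\bar\Pi)\big)'&=-|\xi\cdot b|^2-|\xi|^2|b|^2+O\big(|\xi|(1+|\xi|)\varrho\,(|r|+|b|+\varrho)\big).
\end{align*}
Let $G^0=2(1+|\xi|^2)^{-1}\operatorname{Re}(ir\,\xi\cdot\bar b+i\xi\otimes b:\bar\Pi)$. Then $|G^0|\lesssim|h|_v^2$, and Young's inequality gives
\begin{equation}\label{G0}
(G^0)'+\frac{|\xi|^2}{1+|\xi|^2}|h|_v^2\lesssim\varrho^2 .
\end{equation}
This proves \eqref{mode} when $|\xi|\le1$.

\emph{Step 2: high frequencies.} Let $|\xi|>1$ and $g=h\sqrt\M$. In this step, norms and products are those of $L^2(\d v)$. Conjugation by $\sqrt\M$ turns $\nabla_v$ into $A=\nabla_v+v/2$, and
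\[
g'+i\xi\cdot v\,g=-\eps\Big(\frac v2-\nabla_v\Big)\cdot(\Phi\sqrt\M).
\]
Since $\nabla_vh=b+\eps(w-\av w)$, we have
\begin{equation}\label{osc}
\|\nabla_vg\|^2+\tfrac14\|vg\|^2=\|Ag\|^2+\|g\|^2\lesssim\|g\|^2+\varrho^2 .
\end{equation}
Let $\eta$ be the Fourier variable dual to $v$. Set $\ell=|\xi|^{1/3}$ and
\[
\varphi(\eta)=\arctan\frac{\eta\cdot\xi}{\ell|\xi|},\qquad G^1=(\varphi(D_v)g,g).
\]
Then $|G^1|\le2\|g\|^2$. Under the Fourier transform, $i\xi\cdot v$ becomes $-\xi\cdot\nabla_\eta$. Hence
\[
(G^1)'+\big((\xi\cdot\nabla_\eta\varphi)(D_v)g,g\big)=-2\eps\operatorname{Re}\big(\Phi\sqrt\M,A\varphi(D_v)g\big).
\]
Now
\[
\xi\cdot\nabla_\eta\varphi=\frac{\ell^2}{1+(\eta\cdot\xi)^2/(\ell|\xi|)^2}\ge\ell^2-|\eta|^2 .
\]
Also $\|A\varphi(D_v)g\|\lesssim\|\nabla_vg\|+\|vg\|+\|g\|$, because $|\varphi|+|\nabla_\eta\varphi|\le3$. Using \eqref{osc} we obtain
\[
(G^1)'+|\xi|^{2/3}|h|_v^2\lesssim|h|_v^2+\varrho^2 .
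\]
Adding a large multiple of \eqref{G0} absorbs the term $|h|_v^2$ on the right. Division by $\eps^2$ gives \eqref{mode}.
\end{proof}

\subsection{Estimates for the enstrophy}
Let $S_\eps$ be the projection on the frequencies $|k|\le1/\eps$. We have $m_k^2\gtrsim(1+|k|^2)^{1/3}$ for all $k$, and $m_k\gtrsim1/\eps$ for $|k|>1/\eps$. Therefore
\begin{equation}\label{D1}
\lambda\|h\|_{L^\infty}^2\lesssim\lambda\|h\|_{H^{4/3}}^2\lesssim\D,\qquad \lambda\|(1-S_\eps)h\|_{H^1}^2\lesssim\eps^2\D .
\end{equation}
Since $u=J-\av w$, we also have $\nu\|u\|_{H^1}^2\le2\lambda\|h\|_{H^1}^2+2\nu\|w\|_{H^1}^2\lesssim\D$. Together with \eqref{zero}, this gives
\begin{equation}\label{D2}
(\mu+\nu)E_1\lesssim\D .
\end{equation}

For every $N\ge2$ we have the product estimate
\begin{equation}\label{product}
\|uh\|_{H^1}\lesssim\|u\|_{H^1}\big(\sqrt{\log N}\,\|h\|_{H^1}+N^{-1/3}\|h\|_{H^{4/3}}\big).
\end{equation}
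To see this, split the sum $\sum_k|\hat h_k|_v$ at $|k|=N$. This bounds $\|h\|_{L^\infty}$ by the bracket in \eqref{product}, which takes care of $uh$ and $h\nabla u$. For the remaining term, split $u$ at the same frequency:
\[
\|u\nabla h\|\le\|u_{\le N}\|_{L^\infty}\|\nabla h\|+\|u_{>N}\|_{L^6}\|\nabla h\|_{L^3}.
\]
Then use $\|u_{\le N}\|_{L^\infty}\lesssim\sqrt{\log N}\|u\|_{H^1}$ and the embeddings $H^{2/3}\subset L^6$ and $H^{1/3}\subset L^3$. Taking $N=2$ in \eqref{product} gives in particular
\begin{equation}\label{D3}
\lambda\|uh\|_{H^1}^2\lesssim E_1\D,\qquad \lambda\|\Phi\|_{H^1}^2\lesssim(1+E_1)\D .
\end{equation}

For $j=0,1$ and a small universal $\delta>0$, define
\[
\E_j=E_j+\delta\lambda\sum_{k\ne0}(1+|k|^2)^jG_k(\hat h_k),\qquad \E=\E_1,\qquad a(t)=\lambda\|h(t)\|_{H^1}^2 .
\]

\begin{lemma}\label{lem:osgood}
Assume \eqref{A}. For $j=0,1$ we have $\frac12E_j\le\E_j\le2E_j$ and
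\begin{equation}\label{Ej}
\ddt\E_j+c\,\D_j\le C\lambda\|uh\|_{H^j}^2 .
\end{equation}
Moreover,
\begin{equation}\label{osgood}
\ddt\E+c\,\D\le C\,a(t)\,\E\log(e+\E).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{energy} we get
\[
\ddt E_j+\lambda\|w\|_{H^j}^2+2\mu\|\nabla u\|_{H^j}^2\le\lambda\|uh\|_{H^j}^2 .
\]
Add the inequalities \eqref{mode} with weights $\delta\lambda(1+|k|^2)^j$. Recall that $\Phi=w-uh$, and use \eqref{zero} for the mode $k=0$. For small $\delta$ this proves \eqref{Ej}.

By \eqref{product} and \eqref{D1}, the right side of \eqref{Ej} with $j=1$ is at most
\[
C\,\E\,\big(a\log N+N^{-2/3}\D\big).
\]
Choose $N=C'(e+\E)^{3/2}$ with $C'$ large. Then the term containing $\D$ is absorbed on the left, and \eqref{osgood} follows.
\end{proof}

\subsection{Estimates for the macroscopic components}
It remains to bound $\int a\,\d t$. We need the entropy inequality
\begin{equation}\label{entropy}
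\frac12\|u(t)\|^2+\int_0^t\mathcal I\,\d t'\le E_0(0),\qquad
\mathcal I=\lambda\int_{\T^2}\Big\langle\frac{|\Phi|^2}{1+h}\Big\rangle\d x .
\end{equation}
Here $\Phi=0$ almost everywhere on $\{h=-1\}$, and the quotient is set to zero there. To obtain \eqref{entropy}, test the kinetic equation with $\lambda\log(1+\theta+h)$ and let $\theta\downarrow0$. Test the fluid equation with $u$. Since $\eps^{-1}\nabla_vh=\Phi+u(1+h)$, the coupling terms cancel. Finally use $0\le(1+h)\log(1+h)-h\le h^2$.

\begin{lemma}\label{lem:integral}
Assume \eqref{A} and $E_1(0)\le K$. Let $T<T^*$ and $B\ge K\ge1$, and suppose that
\[
\sup_{[0,T]}E_1+\int_0^T\D\,\d t\le B.
\]
Then
\begin{equation}\label{integral}
\int_0^Ta\,\d t\le C_1K+C_1\min\{\eps,E_0(0)\}^{1/4}B^2 .
\end{equation}
\end{lemma}

The point is that the first term on the right does not depend on $B$.

\begin{proof}
By \eqref{micro}, \eqref{zero} and Poincar\'e's inequality,
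\begin{equation}\label{a-split}
a\lesssim\lambda\|\nabla r\|^2+\nu\|\nabla J\|^2+\eps^2\D .
\end{equation}

\emph{Step 1: the density.} Incompressibility gives $(u(1+r),\nabla r)=0$. So \eqref{m1} and \eqref{m2} yield
\[
\frac12\ddt\|r\|^2=(\av\Phi,\nabla r)=-\|\nabla r\|^2-(\div\Pi,\nabla r)-\eps^2(\partial_tJ,\nabla r).
\]
By \eqref{m1} again, $(\partial_tJ,\nabla r)=\ddt(J,\nabla r)-\|\div J\|^2$. Also $\div J=\div\av w$. Hence
\[
\ddt\Big(\frac\lambda2\|r\|^2+\nu(J,\nabla r)\Big)+\lambda\|\nabla r\|^2=\nu\|\div\av w\|^2-\lambda(\div\Pi,\nabla r)\lesssim\eps\D ,
\]
where we used \eqref{micro} and \eqref{D1}. Since $\nu|(J,\nabla r)|\le\eps E_1$, we conclude that
\begin{equation}\label{r-int}
\lambda\int_0^T\|\nabla r\|^2\d t\le K+C\eps B .
\end{equation}

\emph{Step 2: the particle velocity.} Take the product of \eqref{m3} with $\lambda\eps\nabla J$. Move the time derivative onto $J$ and use \eqref{m2}. This gives
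\begin{align*}
\nu\ddt(\Pi,\nabla J)+\nu\|\nabla J\|^2+\nu\|\div J\|^2
={}&\lambda\big(\div\Pi,\nabla r+\div\Pi+\av\Phi\big)-\lambda\eps(\div\Theta,\nabla J)\\
&-\lambda\eps(\Sigma,\nabla\av w)-\lambda\eps(\Sigma,\nabla u).
\end{align*}
We have $\|\Pi\|_{H^1}+\|\Theta\|_{H^1}\lesssim\eps\|w\|_{H^1}$, $\eps\|\nabla J\|\le\|h\|_{H^1}$ and $\|\Sigma\|\lesssim\|\Phi\|$. By \eqref{D1} and \eqref{D3}, the first three terms on the right are therefore bounded by $C\eps B^{1/2}\D$. Also $\nu|(\Pi,\nabla J)|\lesssim\eps E_1$.

The last term is not small, and this is where the entropy enters. By the Cauchy-Schwarz inequality in $v$,
\[
|\Sigma|^2\le4\av{|v|^2(1+h)}\Big\langle\frac{|\Phi|^2}{1+h}\Big\rangle\lesssim(1+\|h\|_{L^\infty}^2)\Big\langle\frac{|\Phi|^2}{1+h}\Big\rangle .
\]
Using $u=J-\av w$, the bound $\|\nabla u\|^2\le B$ and \eqref{D1}, we find
\[
\lambda\eps|(\Sigma,\nabla u)|\le C\mathcal I+\frac\nu4(1+\|h\|_{L^\infty}^2)\|\nabla u\|^2\le C\mathcal I+\frac\nu2\|\nabla J\|^2+C\eps^2B\,\D .
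\]
Integrating in time and using \eqref{entropy}, we obtain
\begin{equation}\label{J-int}
\nu\int_0^T\|\nabla J\|^2\d t\le CK+C\eps B^2 .
\end{equation}
Estimates \eqref{a-split}, \eqref{r-int} and \eqref{J-int} give $\int_0^Ta\,\d t\le CK+C\eps B^2$.

\emph{Step 3: small energy.} By \eqref{entropy} and \eqref{D1},
\[
\lambda\|uh\|^2\le\|u\|^2\,\lambda\|h\|_{L^\infty}^2\lesssim E_0(0)\D.
\]
So \eqref{Ej} with $j=0$ gives $\lambda\int_0^T\|h\|^2\d t\lesssim E_0(0)B$. The interpolation inequality $\|h\|_{H^1}^2\le\|h\|^{1/2}\|h\|_{H^{4/3}}^{3/2}$ and H\"older's inequality in time then yield
\[
\int_0^Ta\,\d t\lesssim E_0(0)^{1/4}B.
\]
Together with Step 2, this proves \eqref{integral}.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:priori}.}
Suppose that $T<T^*$ and
\begin{equation}\label{boot}
\int_0^Ta\,\d t\le(C_1+1)K .
\end{equation}
By \eqref{osgood}, $\ddt\log\log(e+\E)\le Ca$. Hence $\log(e+\E)\le e^{CK}\log(e+2K)$ on $[0,T]$. Integrating \eqref{osgood} once more, we get
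\[
\sup_{[0,T]}E_1+\int_0^T\D\,\d t\le B:=\exp\big(e^{C_2K}\big).
\]
Choose $C_0$ so large that \eqref{cond} implies $C_1\min\{\eps,E_0(0)\}^{1/4}B^2\le\frac12$. Lemma \ref{lem:integral} then improves \eqref{boot} to $\int_0^Ta\,\d t\le(C_1+\frac12)K$. By continuity, \eqref{boot} and the bound by $B$ hold for every $T<T^*$.

Finally, \eqref{osgood} and \eqref{D2} give
\[
\ddt\E+c(\mu+\nu)\E\le C\log(e+2B)\,a(t)\,\E .
\]
Gr\"onwall's inequality and \eqref{boot} yield the decay in \eqref{uniform}. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec:global}

The bounds of Section \ref{sec:apriori} do not make $u$ Lipschitz, or even bounded. They are nevertheless enough for continuation. In this section, constants may depend on $\eps$, $\lambda$, $s$, $T$, $B$ and the data, but not on $\mu$.

\begin{lemma}\label{lem:continuation}
Assume \eqref{A}. Let $T\le T^*$ be finite, and suppose that $\sup_{[0,T)}E_1+\int_0^T\D\,\d t\le B$. Then $\sup_{[0,T)}E_s\le C$.
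\end{lemma}

\begin{proof}
Let $\mathcal K=-\eps^{-1}v\cdot\nabla+\eps^{-2}\div_v(v+\nabla_v)$. Duhamel's formula reads
\begin{equation}\label{duhamel}
f(t)=e^{t\mathcal K}f^{in}-\frac1\eps\int_0^te^{(t-t')\mathcal K}\div_v(uf)(t')\,\d t' .
\end{equation}
On $\R^2_x\times\R^2_v$, the kernel $\Gamma_t(x,v;x',v')$ of $e^{t\mathcal K}$ is the explicit Gaussian of the Langevin process. It is centered at
\[
\bar x=x'+\eps(1-e^{-t/\eps^2})v',\qquad \bar v=e^{-t/\eps^2}v'.
\]
For $0<t\le T$ it satisfies
\[
\Gamma_t+t^{1/2}|\nabla_{v'}\Gamma_t|\le\frac C{t^4}\exp\Big(-\frac{c|x-\bar x|^2}{t^3}-\frac{c|v-\bar v|^2}{t}\Big).
\]
The kernel on the torus is its periodization. Define
\[
N_p(g)=\int_{\R^2}(1+|v|)\,\|g(\cdot,v)\|_{L^p_x}\,\d v .
\]
For fixed $v$ and $v'$, the kernel acts by convolution in $x$. H\"older's inequality in $x$, followed by integration in $v$, gives
\begin{equation}\label{kernel}
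N_\infty(e^{t\mathcal K}g)\le CN_\infty(g),\qquad N_\infty(e^{t\mathcal K}\div_vg)\le Ct^{-3/4}N_{12}(g).
\end{equation}
The exponent is $\frac34=\frac12+\frac3{12}$. The quantities $N_\infty(f)$ and $N_\infty(\nabla f)$ are locally bounded on $[0,T)$, because $h\in C([0,T);H^3)$.

By assumption, $\|u\|_{L^{12}}\le C$. From \eqref{duhamel} and \eqref{kernel},
\[
N_\infty(f(t))\le C+C\int_0^t(t-t')^{-3/4}N_\infty(f(t'))\,\d t' .
\]
The singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Henry} gives $N_\infty(f)\le C$. Next, differentiate \eqref{duhamel} in $x$. With $\omega=\operatorname{curl}u$ we have $\|\nabla u\|_{L^{12}}\le C\|\omega\|_{L^{12}}$, so
\[
N_\infty(\nabla f(t))\le C+C\int_0^t(t-t')^{-3/4}\big(\|\omega\|_{L^{12}}+N_\infty(\nabla f)\big)\,\d t' .
\]
The same lemma yields
\begin{equation}\label{gradf}
N_\infty(\nabla f(t))\le C\Big(1+\sup_{[0,t]}\|\omega\|_{L^{12}}\Big).
\end{equation}

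The vorticity solves
\begin{equation}\label{vorticity}
\partial_t\omega+u\cdot\nabla\omega-\mu\Delta\omega+\Big(\int f\,\d v\Big)\omega=\frac1\eps\int(v-\eps u)\cdot\nabla^\perp f\,\d v .
\end{equation}
The right side is bounded pointwise by $C(1+|u|)N_\infty(\nabla f)$. Since $f\ge0$, it follows that
\[
\|\omega(t)\|_{L^{12}}\le C+C\int_0^tN_\infty(\nabla f)\,\d t' .
\]
By \eqref{gradf} and Gr\"onwall's inequality, both $\|\omega\|_{L^{12}}$ and $N_\infty(\nabla f)$ are bounded on $[0,T)$. Then $u$ is bounded, and the maximum principle for \eqref{vorticity} gives $\|\omega\|_{L^\infty}\le C$.

The Beale-Kato-Majda inequality \cite{BKM,MB} now gives $\|\nabla u\|_{L^\infty}\le C\log(e+E_s)$. With \eqref{Hs} and \eqref{D1} we obtain
\[
\ddt E_s\le C\big(\log(e+E_s)+\D\big)E_s .
\]
Since $\D$ is integrable, $E_s$ is bounded on $[0,T)$.
\end{proof}

Theorem \ref{thm:priori}, Lemma \ref{lem:continuation} and Proposition \ref{prop:local} show that $T^*=\infty$ and that \eqref{uniform} holds.

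It remains to prove \eqref{inviscid}. On a bounded interval, Lemma \ref{lem:continuation} bounds $E_s$ uniformly in $\mu$. So \eqref{diff} gives $\|h^\mu-h^0\|+\|u^\mu-u^0\|\le C\mu$ there. For large times, \eqref{uniform} shows that both solutions are $O(e^{-c\nu t/2})$, uniformly in $\mu$. This proves \eqref{inviscid} and completes the proof of Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:limit}

We write $\cR$ for any field on $(0,\infty)\times\T^2$ such that
\[
\lambda\int_0^\infty\|\cR\|^2\,\d t\le C_K .
\]
It may change from line to line. We use repeatedly that
\[
\|(1-S_\eps)g\|\le\eps\|g\|_{H^1},\qquad \|S_\eps g\|_{H^{j+1}}\le2\eps^{-1}\|g\|_{H^j}.
\]
By \eqref{uniform}, \eqref{micro}, \eqref{D1} and \eqref{D3}, each of the following fields is of type $\cR$:
\begin{equation}\label{list}
\begin{gathered}
\nabla\av w,\qquad u\otimes\av w,\qquad \eps^{-1}\nabla\Pi,\qquad \eps^{-1}\nabla\Theta,\qquad \eps^{-2}(1-S_\eps)\Pi,\\
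(1-S_\eps)\nabla J,\qquad (1-S_\eps)(J\otimes u),\qquad \eps^{-1}(1-S_\eps)(ur).
\end{gathered}
\end{equation}
For the last two, note that $\eps J\otimes u$ and $ur$ are moments of $uh$.

The bounds \eqref{rate2} follow from \eqref{uniform} and the identities
\[
\bar u-u=\frac{\nu}{1+\nu}\mathcal P\av w=\frac{\nu}{1+\nu}\mathcal P(J-u),\qquad h-r-\eps v\cdot u=\eps v\cdot\av w+h^\perp .
\]
Here we use $\nu^2/\lambda\le\eps^2$ and $\nu\|J\|\le\sqrt{\nu E_1}$.

\subsection{Estimates for the velocity}
By \eqref{m3} and \eqref{Sigma},
\[
\frac2{\eps^2}\Pi=J\otimes u+u\otimes J-(\nabla J+\nabla J^T)-\partial_t\Pi-\frac1\eps\div\Theta .
\]
Apply $S_\eps$, then restore the high frequencies and replace $J$ by $u$, using \eqref{list}. This gives the constitutive law
\begin{equation}\label{stress}
\lambda\Pi=\nu\,u\otimes u-\frac\nu2(\nabla u+\nabla u^T)-\frac\nu2\partial_tS_\eps\Pi+\nu\cR .
\end{equation}
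The second term on the right is the viscous stress created by the particles.

Define the corrected velocity
\[
V=\bar u-\frac{\nu}{2(1+\nu)}\mathcal P\div S_\eps\Pi .
\]
It has zero mean. By \eqref{micro} and \eqref{uniform},
\begin{equation}\label{V}
\|V-\bar u\|\lesssim\nu\|h\|_{H^1}\le C_K\eps,\qquad \|V\|_{H^1}\le C_K,\qquad \|V-u\|_{H^1}\lesssim\nu\|w\|_{H^1}.
\end{equation}
In particular, $\nabla(V-u)$ and $V\otimes V-u\otimes u$ are of the form $\nu\cR$. Inserting \eqref{stress} into \eqref{momentum} and applying $\mathcal P$, we obtain
\begin{equation}\label{V-eq}
\partial_tV+\mathcal P(V\cdot\nabla V)=\bar\mu\Delta V+\nu\,\mathcal P\div\cR .
\end{equation}

Let $z=V-U$. Since $\bar\mu\ge\nu/4$, the remainder can be absorbed by the effective viscosity:
\[
\ddt\|z\|^2+\bar\mu\|\nabla z\|^2\le2|(z\cdot\nabla U,z)|+4\nu\|\cR\|^2 .
\]
We have $\nu\int_0^\infty\|\cR\|^2\d t\le C_K\eps^2$, and $\|z(0)\|\le C_K\eps$ by \eqref{V}. The first term on the right is at most $2\|\nabla U\|_{L^\infty}\|z\|^2$. By Ladyzhenskaya's inequality it is also at most
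\[
\bar\mu\|\nabla z\|^2+C\bar\mu^{-1}\|\nabla U\|^2\|z\|^2 ,
\]
and $\int_0^\infty\|\nabla U\|^2\d t\lesssim K/\bar\mu$ by Proposition \ref{prop:limit}. Gr\"onwall's inequality, with $C_0$ enlarged if necessary, gives
\begin{equation}\label{z}
\sup_{[0,T]}\|z\|\le C_K\,\eps\,e^{\Lambda_T}.
\end{equation}
With \eqref{V}, this proves the velocity part of \eqref{rate}.

Testing \eqref{V-eq} with $V$ gives $\ddt\|V\|^2\ge-3\bar\mu\|\nabla V\|^2-4\nu\|\cR\|^2$. Together with \eqref{V}, this proves the lower bound in Remark \ref{rem:sharp}.

\subsection{Estimates for the density}
Equations \eqref{m1} and \eqref{m2} imply
\[
\partial_t(r-\eps^2\div J)+\div(ur)-\Delta r=\div\div\Pi .
\]
Let $\tilde r=S_\eps(r-\eps^2\div J)$. Recalling that $\div J=\div\av w$, we have
\begin{equation}\label{rtilde}
\|r-\tilde r\|\lesssim\eps\|h\|_{H^1},\qquad \lambda\|r-\tilde r\|_{H^1}^2\lesssim\eps^2\D .
\end{equation}
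Apply $S_\eps$ to the equation above and use \eqref{list} and \eqref{rtilde}. The result is
\[
\partial_t\tilde r+u\cdot\nabla\tilde r-\Delta\tilde r=\eps\div\cR .
\]
Therefore $\sigma=\tilde r-R$ satisfies
\[
\partial_t\sigma+u\cdot\nabla\sigma-\Delta\sigma=\div\big(\eps\cR-zR-(u-V)R\big),
\]
and so
\[
\ddt\|\sigma\|^2\lesssim\eps^2\|\cR\|^2+\|z\|^2\|R\|_{H^2}^2+\|u-V\|_{H^1}^2\|R\|_{H^1}^2 .
\]
Multiply by $\lambda$ and integrate. By \eqref{R-bound},
\[
\lambda\sup_{t\ge0}\|R\|_{H^1}^2+\lambda\int_0^\infty\|R\|_{H^2}^2\d t\le C_K.
\]
By \eqref{V}, $\int_0^\infty\|u-V\|_{H^1}^2\d t\le C_K\eps^2$. With \eqref{z} and \eqref{rtilde}, this completes the proof of \eqref{rate}.

\subsection{Pointwise convergence}
Now let $K^{-1}\le\lambda\le K$ and $E_3(0)\le K$. Constants in this subsection may depend on $K$ and $T$. By Proposition \ref{prop:limit}, $\|(U,R)\|_{H^3}\le C$ on $[0,T]$. Since $\sqrt\nu\le C\eps$, estimates \eqref{rate} and \eqref{rate2} give
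\[
\|u-U\|+\|r-R\|\le C\eps\qquad\text{on }[0,T].
\]

Initially $\|u-U\|_{H^3}\le C\eps$. As long as $\|u-U\|_{W^{1,\infty}}\le1$, estimates \eqref{Hs}, \eqref{D1} and \eqref{uniform} give $E_3\le C$. Interpolation then yields
\[
\|u-U\|_{W^{1,\infty}}\le C\|u-U\|^{1/3}\|u-U\|_{H^3}^{2/3}\le C\eps^{1/3}.
\]
For $\eps\le\eps_1(K,T)$, a continuity argument shows that $E_3\le C$ on all of $[0,T]$. The inequality $\|g\|_{L^\infty}\lesssim\|g\|^{2/3}\|g\|_{H^3}^{1/3}$ now gives
\[
\|u-U\|_{L^\infty}+\|r-R\|_{L^\infty}\le C\eps^{2/3}.
\]

Finally, test the kinetic equation with $h-r$ in $H^2$:
\[
\frac12\ddt\|h-r\|_{H^2}^2+\frac1{\eps^2}\|\nabla_vh\|_{H^2}^2=\frac1\eps\big(u(1+h),\nabla_vh\big)_{H^2}-\frac1\eps(v\cdot\nabla r,h-r)_{H^2}.
\]
Since $\|h-r\|_{H^2}\le\|\nabla_vh\|_{H^2}$ and $E_3\le C$, it follows that
\[
\ddt\|h-r\|_{H^2}^2+\eps^{-2}\|h-r\|_{H^2}^2\le C.
\]
Hence $\|h-r\|_{L^\infty}\le C(\eps+e^{-t/(2\eps^2)})$. This proves \eqref{pointwise} and completes the proof of Theorem \ref{thm2}. \qed

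\end{document}
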